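\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cut}{Cut}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\mathsf{e}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\VV}{\mathscr{V}}

\title{\large\bf The optimal Laplacian comparison theorem for the $m$-Bakry-\'Emery Ricci curvature and its applications}
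\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L=\Delta-\langle\nabla\phi,\nabla\cdot\rangle$ be the Witten Laplacian on an $n$-dimensional complete Riemannian manifold, and let $m\le1$ or $m>n$. Given any continuous radial lower bound for the $m$-Bakry-\'Emery Ricci curvature, we determine the best possible upper bound for $Lr_p$ in terms of the re-parametrized distance and the range of $\phi$ along the geodesic. For $m<1$ it is strictly smaller than the bound of Kuwae and Li at every point. It improves on the bound of Lu, Minguzzi and Ohta in the same way when $\eps\neq0$, and it remains valid outside their $\eps$-range. No such bound exists for $1<m<n$. As consequences, we obtain the sharp Myers' theorem for bounded potentials, including the case $m=+\infty$, and an integral test for the conservativeness and the Feller property of the $L$-diffusion.
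\end{abstract}

\section{Introduction}

Much of comparison geometry, and of the theory of Brownian motion on manifolds, rests on an upper bound for the Laplacian of the distance function $r_p=d(p,\cdot)$. For the Witten Laplacian $L=\Delta-\langle\nabla\phi,\nabla\cdot\rangle$ on an $n$-dimensional manifold, the relevant curvature is
\[
\Ric_{m,n}(L)=\Ric+\nabla^2\phi-\frac{\nabla\phi\otimes\nabla\phi}{m-n}.
\]
For $n\le m<\infty$ the comparison theorem is due to Qian \cite{Qian} and Bakry and Qian \cite{BQ}, and X.-D.~Li \cite{Li} applied it to diffusion processes. For $m=+\infty$ some information on $\phi$ is needed. Wei and Wylie \cite{WW} proved that $Lr_p\le(n-1+4\sup|\phi|)/r_p$ when $\Ric_{\infty,n}(L)\ge0$; see also \cite{FLZ}. They also obtained a Myers' theorem for bounded $\phi$, whose diameter bound was lowered by Limoncu \cite{Lim} and then by Tadano \cite{Tad}.

The case $m=1$ was treated by Wylie and Yeroshkin \cite{WY}. Kuwae and Li \cite[Theorem~2.4]{KL} extended their result to all $m\le1$. With $s_p$ denoting the integral of $e^{-2\phi/(n-m)}$ along the minimal geodesic from $p$, they showed that
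\begin{equation}\label{eq:KLhyp}
\Ric_{m,n}(L)(\nabla r_p,\nabla r_p)\ge(n-m)\kappa_*(s_p)e^{-\frac{4\phi}{n-m}}
\end{equation}
implies
\begin{equation}\label{eq:KL}
Lr_p\le(n-m)\cot_{\kappa_*}(s_p)e^{-\frac{2\phi}{n-m}}.
\end{equation}
From this they derived a Myers' theorem, a volume comparison, and criteria for conservativeness and the Feller property. Kuwae and Shukuri \cite{KSh} allowed non-gradient drifts. Lu, Minguzzi and Ohta \cite{LMO} replaced the weight by $e^{-2(1-\eps)\phi/(n-1)}$, with $\eps$ in the \emph{$\eps$-range} $\eps^2<\frac{m-1}{m-n}$. Kuwae and Sakurai \cite{KS} extended this to variable curvature bounds and studied the equality case.

Two things are missing from this theory. First, for $m<1$ the estimate \eqref{eq:KL} is never an equality \cite{KS}. It has the factor $n-m$ even for constant $\phi$, when the true factor is $n-1$. Second, for $m\le1$ and $m=+\infty$ the $\eps$-range excludes $\eps=1$, that is, curvature bounds carrying no weight.

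In this paper we settle both points. For every $\eps\in\R$ and every continuous curvature bound, we find the least upper bound for $Lr_p$ when the range of $\phi$ along the geodesic is prescribed (Theorems~\ref{thm:main} and \ref{thm:opt}). We give it in closed form for non-positive curvature bounds, and show that it is strictly below \eqref{eq:KL} for all curvature bounds (Theorem~\ref{thm:explicit}). We then obtain the sharp Myers' theorem (Theorem~\ref{thm:Myers}) and a test for conservativeness and the Feller property (Theorem~\ref{thm:prob}). Under $\Ric_{m,n}(L)\ge0$ this test allows $\phi$ to grow like $r^2\log r$, where the criteria of \cite{KL} allow logarithmic growth.

For $m=+\infty$ and $\eps=1$, integrating the Riccati inequality or the index form against $h^2$, and then twice by parts, is the method of \cite{WW,Lim,Tad}, who take for $h$ a Jacobi field of a space form. Our starting observation is that for every $m$ and $\eps$ the resulting expression is affine in a suitable exponential of $\phi$ and convex in $h^2$. A minimax argument then shows that nothing is lost in the method. The extremal $h$ are not Jacobi fields of space forms, but they can be computed.

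\section{Main result}

Throughout, $(M,g)$ is a connected complete smooth Riemannian manifold without boundary of dimension $n\ge2$, $\phi\in C^2(M)$, and $\mu=e^{-\phi}{\rm vol}_g$. Unless stated otherwise, $m\in\,]-\infty,1]\,\cup\,]n,+\infty]$. Fix $\eps\in\R$ and put
\[
k:=n-1,\quad \vt:=\sqrt{\frac{m-1}{m-n}},\quad a:=\frac{1-\eps}{k},\quad \sigma:=\frac{\eps-\vt}{k},\quad \e(t):=\int_0^te^{2\sigma\xi}\d\xi,
\]
with $\vt=1$ for $m=+\infty$. Along a unit speed geodesic $\gamma$ from $p$ we use the parameter $s(r):=\int_0^re^{-2a\phi(\gamma_t)}\d t$. The re-parametrized distance $s_p(x)$ is the infimum of $s(r_p(x))$ over the minimal geodesics from $p$ to $x$. The setting of \cite{KL} is $m\le1$ and $\eps=\vt^2$, for which $a=1/(n-m)$.

For a continuous $\kappa:[0,+\infty[\,\to\R$, let $\s_\kappa$ solve $\s''+\kappa\s=0$, $\s(0)=0$, $\s'(0)=1$. Let $\delta_\kappa\le+\infty$ be its first positive zero, and $\cot_\kappa:=\s_\kappa'/\s_\kappa$.

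\subsection{Laplacian comparison}

Fix $\kappa$ and $S>0$. For $h\in H^1(0,S)$ with $h(0)=0$, set
\[
Q_h(s):=k\int_0^s(h'^2-\kappa h^2),\qquad G_h:=2\vt hh'+2\sigma Q_h .
\]
We call $h$ \emph{admissible} if there is a finite signed measure $\nu_h$ on $[0,S[$ with $G_h(s)=\nu_h([0,s])$ for a.e.\ $s$. Every $h$ that is $C^1$ and piecewise $C^2$ is admissible, with
\begin{equation}\label{eq:nu}
\nu_h(\d s)=2\big(\vt hh''+\eps h'^2-(\eps-\vt)\kappa h^2\big)\d s .
\end{equation}
Let $\HH:=\{h\in H^1(0,S)\mid h\ge0,\ h(0)=0,\ h(S)=1\}$.

\begin{defn}
For $\omega_+,\omega_-\ge0$, set
\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda_\kappa(S,\omega_+,\omega_-):=\inf\big\{Q_h(S)+\e(\omega_+)\|\nu_h^+\|-\e(-\omega_-)\|\nu_h^-\|\big\},
\end{equation}
where $h$ runs over the admissible elements of $\HH$, and $\|\nu_h^\pm\|$ are the total masses of the positive and negative parts of $\nu_h$.
\end{defn}

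\begin{thm}[Laplacian Comparison Theorem]\label{thm:main}
Let $x\notin\Cut(p)\cup\{p\}$, let $\gamma$ be the minimal geodesic from $p$ to $x$, and let $S=s_p(x)$. Suppose that along $\gamma$
\begin{equation}\label{eq:hyp}
\Ric_{m,n}(L)(\dot\gamma,\dot\gamma)\ge(n-1)\kappa(s)e^{-4a\phi(\gamma)},\qquad -\omega_-\le\phi(\gamma)-\phi(x)\le\omega_+ .
\end{equation}
Then
\[
(Lr_p)(x)\le e^{-2a\phi(x)}\Lambda_\kappa(S,\omega_+,\omega_-).
\]
\end{thm}

The second condition in \eqref{eq:hyp} is no restriction, since $\omega_\pm$ may be defined by it.

\begin{thm}[Optimality]\label{thm:opt}
Fix $n,m,\eps,\kappa,S$ and $\omega_\pm>0$, and suppose that the hypotheses of Theorem~\ref{thm:main} are met by at least one weighted manifold. Then for every $c<\Lambda$ they are met by a smooth rotationally symmetric $(\R^n,g,\phi)$ with pole $p$, at a point $x$ where $e^{2a\phi(x)}(Lr_p)(x)>c$.
\end{thm}

Next we evaluate $\Lambda$. Suppose $\vt>0$ and $\eps>0$, and put
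\[
q:=\eps/\vt,\qquad\kappa_*:=(1-q^2)\kappa .
\]
The $\eps$-range corresponds to $q<1$. For $0<\tau\le S$ with $\tau<\delta_\kappa$, let $Y$ solve
\[
Y''+\kappa_*Y=0,\qquad Y(\tau)=1,\qquad Y'(\tau)=(1+q)\cot_\kappa(\tau).
\]
Call $\tau$ \emph{allowed} if $\cot_\kappa^2\ge\kappa$ on $]0,\tau]$ and $Y>0$ on $[\tau,S]$. For such $\tau$ put
\begin{equation}\label{eq:Ltau}
\Lambda_\tau:=\frac{n-1}{1-q^2}\left(\frac{Y'(S)}{Y(S)}-q\,Y'(\tau)\,Y(S)^{-\frac2{1+q}}e^{2\sigma\omega_+}\right).
\end{equation}
For $q=1$ this means the limit as $\eps\to\vt$.

\begin{thm}[Explicit Form]\label{thm:explicit}
Let $\vt,\eps>0$. Then $\Lambda\le\Lambda_\tau$ for every allowed $\tau$. Moreover:
\begin{enumerate}
\item If $\kappa\le0$, then $\Lambda=\min_\tau\Lambda_\tau$, the minimum being over the allowed $\tau$.
\item If $q<1$ and $S<\delta_{\kappa_*}$, then $\Lambda<\frac{n-1}{1-q^2}\cot_{\kappa_*}(S)$, whatever the sign of $\kappa$.
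\end{enumerate}
\end{thm}

The right side in (ii) is the bound of \cite{LMO} and \cite[Theorem~2.3]{KS}. In the setting of \cite{KL} we have $q=\vt$ and $\frac{n-1}{1-q^2}=n-m$, which gives the following.

\begin{cor}\label{cor:KL}
Let $m<1$, $\eps=\vt^2$ and $x\notin\Cut(p)\cup\{p\}$. Assume \eqref{eq:KLhyp} along $\gamma$. Then the bound of Theorem~\ref{thm:main}, with $\kappa=\frac{n-m}{n-1}\kappa_*$, is strictly smaller than the right side of \eqref{eq:KL}. For $\kappa_*\equiv0$ and $\omega=\max_\gamma\phi-\phi(x)$, it reads
\[
(Lr_p)(x)\le\frac{n-m}{s_p(x)}e^{-\frac{2\phi(x)}{n-m}}\min_{0<t\le1}(1+\vt t)\Big(1-\vt\,t^{\frac{1-\vt}{1+\vt}}e^{-\frac{2\vt(1-\vt)\omega}{n-1}}\Big).
\]
\end{cor}

The last minimum increases from $\frac{n-1}{n-m}$ at $\omega=0$ to $1$ as $\omega\to\infty$.

\begin{remark}\label{rem:special}
\begin{enumerate}
\item If $\tau=S$ is allowed, then
\begin{equation}\label{eq:simple}
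\Lambda\le\Lambda_S=\big(n-1+2\eps\,\e(\omega_+)\big)\cot_\kappa(S).
\end{equation}
For $m=+\infty$, $\eps=1$ and constant $\kappa$, this is the estimate of \cite[Theorem~1.1(b)]{WW}. If also $\kappa\equiv0$, the optimal bound is
\[
r_pLr_p\le\min_{0<t\le1}\frac{1+t}{2}\Big((n-1)\big(1-\tfrac12\log t\big)+2\omega_+\Big),
\]
which is asymptotic to $\omega_+$ rather than $2\omega_+$.
\item For $\eps=0$ and $S<\delta_\kappa$, the choice $h=\s_\kappa/\s_\kappa(S)$ has $\nu_h=0$ and recovers the bound $(n-1)\cot_\kappa(S)$ of \cite{WY}. For $\eps<0$, the upper bounds of Theorem~\ref{thm:explicit} hold for $e^{2a\phi}Lr_p$ when they are computed with $|\eps|$ and $\omega_-$ in place of $\eps$ and $\omega_+$. This is because \eqref{eq:Ric} below is invariant under $(\eps,\psi)\mapsto(-\eps,-\psi)$.
\end{enumerate}
\end{remark}

The range of $m$ cannot be enlarged.

\begin{prop}\label{prop:gap}
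Let $1<m<n$. For any $\eps,\kappa,S$ and $\omega_\pm>0$, the quantity $e^{2a\phi(x)}(Lr_p)(x)$ is unbounded above among the weighted manifolds and points satisfying \eqref{eq:hyp} and $s_p(x)=S$.
\end{prop}

\subsection{Geometric consequences}

Let $\vt,\eps>0$ and $q=\eps/\vt$. Put $\Pi(w):=(1+q)w^2+1-q$ and $t_*:=\sqrt{(q-1)^+/(q+1)}$. For $t\in\,]t_*,1]$ define
\[
D(t):=4\arctan t+2\int_t^{1/t}\frac{\d w}{\Pi(w)},\qquad
A(t):=\frac{1}{2(1-q)}\log\bigg[\frac1{t^2}\Big(\frac{\Pi(t)}{\Pi(1/t)}\Big)^{\frac1{1+q}}\bigg],
\]
with $A(t):=\frac18(t^{-2}-t^2)+\frac12\log t$ if $q=1$. The function $A$ is continuous, $A(1)=0$, and $A(t)\to+\infty$ as $t\downarrow t_*$.

\begin{thm}[Sharp Weighted Myers' Theorem]\label{thm:Myers}
Let $\vt,\eps>0$, and let $\kappa>0$ be a constant. Suppose that $\sup\phi-\inf\phi\le\Omega<\infty$ and
\[
\Ric_{m,n}(L)(\nabla r_p,\nabla r_p)\ge(n-1)\kappa e^{-4a\phi}\quad\text{outside }\Cut(p)\cup\{p\}.
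\]
Choose $t$ with $A(t)=\vt\Omega/(n-1)$. Then
\[
\sup_Ms_p\le D(t)/\sqrt\kappa .
\]
The bound is approached by smooth rotationally symmetric examples on $\mathbb S^n$. If $n\ge3$, these can be chosen with $\Ric_{m,n}(L)\ge(n-1)\kappa e^{-4a\phi}g$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item By the convexity of $1/\xi$, for $t<1$,
\[
D'(t)=\frac4{1+t^2}-\frac{2}{1+t^2-q(1-t^2)}-\frac2{1+t^2+q(1-t^2)}<0 .
\]
Hence for $q<1$ we have $D(t)<D(0+)=\pi/\sqrt{1-q^2}$, and $D(0+)/\sqrt\kappa$ is the bound of \cite[Theorem~2.5]{KL} and \cite{LMO}.
\item For $\eps=1$ we have $s_p=r_p$. In particular, $\Ric_{\infty,n}(L)\ge(n-1)\kappa g$ implies
\[
\sqrt\kappa\,{\rm diam}(M)\le4\arctan t+\frac1t-t,\qquad\text{where}\quad\frac{t^{-2}-t^2}{8}+\frac{\log t}2=\frac{\Omega}{n-1}.
\]
For $n\ge 3$ this is the sharp form of the estimates in \cite{WW,Lim,Tad}. As $\Omega\to\infty$ it is asymptotic to $\sqrt{8\Omega/(n-1)}$, while the bound of \cite{Tad} is asymptotic to $\sqrt{4\pi\Omega/(n-1)}$.
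\end{enumerate}
\end{remark}

\subsection{Probabilistic consequences}

Let $(X_t,\P_x)$ be the $L$-diffusion and $P_t$ its semigroup. Put $\underline\phi(r):=\inf_{B_r(p)}\phi$ and $\Omega(r):=\sup_{B_r(p)}\phi-\underline\phi(r)$. Let ${\sf K}$ be a non-negative non-decreasing function.

\begin{thm}[Conservativeness and Feller Property]\label{thm:prob}
Suppose that one of the following holds for all $r>0$, and define $F$ accordingly.
\begin{enumerate}
\item $m<1$ and $\Ric_{m,n}(L)\ge-{\sf K}(r)$ on $B_r(p)$. Here $F(r):=(1+\Omega(r))(1+r\sqrt{{\sf K}(r)})$.
\item $m\le1$ and $\Ric_{m,n}(L)\ge-{\sf K}(r)e^{-\frac{4(\phi-\underline\phi(r))}{n-m}}$ on $B_r(p)$. Here $F(r):=1+\Omega(r)+r\sqrt{{\sf K}(r)}$.
\end{enumerate}
If $\int_1^\infty\frac{r\,\d r}{F(r)}=+\infty$, then $P_t$ is conservative and has the Feller property.
\end{thm}

\begin{remark}
Case (ii) contains the Feller criterion \cite[Theorem~2.11]{KL}. If ${\sf K}_0$ is the function there, take ${\sf K}(r)={\sf K}_0(re^{-2\underline\phi(r)/(n-m)})e^{-4\underline\phi(r)/(n-m)}$. For large $r$, the quotient $F(r)/r$ is at most a constant times the reciprocal of the integrand in that criterion. The conservativeness criterion of \cite{KL} uses only a lower bound for $\phi$, so it is not contained in ours.
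\end{remark}

\begin{example}
If $\Ric_{m,n}(L)\ge0$, the theorem applies whenever $\Omega(r)=O(r^2\log r)$, while the Feller criterion of \cite{KL} already fails for $\Omega(r)\ge(n-m)\log r$. The growth $r^2\log r$ cannot be replaced by $r^2(\log r)^{1+\delta}$ with $\delta>0$. On the flat cylinder $\R\times\mathbb T^{n-1}$, a potential $\phi(t)$ has $\Ric_{m,n}(L)\ge0$ as soon as $e^{\phi/(n-m)}$ is convex. For either sign this can be arranged with $\phi(t)=\pm t^2(\log t)^{1+\delta}$ for large $t$ and $\phi=O(|t|)$ at $-\infty$. Since $\int^\infty\d t/|\phi'|<\infty$, Feller's boundary tests show that the process explodes for the sign $-$. For the sign $+$, the end $+\infty$ is an entrance boundary and the Feller property fails.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}

The first lemma is the computation behind \cite[Lemma~2.1]{KS}, with no term discarded.

\begin{lem}\label{lem:Ric}
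Assume the curvature bound in \eqref{eq:hyp}. Regard $\lambda:=(e^{2a\phi}Lr_p)(\gamma)$ and $\psi:=\phi(\gamma)+{\rm const}$ as functions of $s$. Then $\lambda=O(1/s)$ at $0$, and
\begin{equation}\label{eq:Ric}
k\lambda'\le-\lambda^2-2\eps\lambda\psi'-\vt^2\psi'^2-k^2\kappa .
\end{equation}
Where the geodesic spheres are umbilic, equality in \eqref{eq:Ric} is equivalent to equality in the curvature bound.
\end{lem}

\begin{proof}
Let $u=Lr_p=\Delta r_p-\phi_r$ along $\gamma$. The Bochner formula gives
\[
u_r=-|\nabla^2r_p|^2-\Ric_{m,n}(L)(\dot\gamma,\dot\gamma)-\frac{\phi_r^2}{m-n}.
\]
We have $|\nabla^2r_p|^2\ge(u+\phi_r)^2/k$, with equality in the umbilic case, and $1+\frac{k}{m-n}=\vt^2$. Hence
\[
ku_r\le-u^2-2u\phi_r-\vt^2\phi_r^2-k\Ric_{m,n}(L)(\dot\gamma,\dot\gamma).
\]
Since $k\lambda'=e^{4a\phi}(ku_r+2(1-\eps)u\phi_r)$ and $\psi'=e^{2a\phi}\phi_r$, we get \eqref{eq:Ric}. Finally $r_p\Delta r_p\to k$ at $p$.
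\end{proof}

For $\psi\in C^1[0,S]$ and $h\in H^1(0,S)$ with $h(0)=0$, define
\[
I(h,\psi):=\int_0^Se^{2\sigma\psi}\big(kh'^2-2\vt hh'\psi'-k\kappa h^2\big)\d s .
\]

\begin{lem}\label{lem:key}
Let $\lambda\in C^1(]0,S])$ satisfy \eqref{eq:Ric} and $\lambda=O(1/s)$. Then
\begin{equation}\label{eq:key}
\big(e^{2\sigma\psi}h^2\lambda\big)(S)+\frac1k\int_0^Se^{2\sigma\psi}\big(h(\lambda+\vt\psi')-kh'\big)^2\d s\le I(h,\psi),
\end{equation}
with equality if \eqref{eq:Ric} is an equality.
\end{lem}

\begin{proof}
Since $k\sigma=\eps-\vt$, inequality \eqref{eq:Ric} can be written as
\begin{equation}\label{eq:Ric2}
(e^{2\sigma\psi}\lambda)'\le-e^{2\sigma\psi}\Big(\frac{(\lambda+\vt\psi')^2}k+k\kappa\Big).
\end{equation}
Completing the square gives
\[
(e^{2\sigma\psi}h^2\lambda)'\le e^{2\sigma\psi}\Big(kh'^2-2\vt hh'\psi'-k\kappa h^2-\frac1k\big(h(\lambda+\vt\psi')-kh'\big)^2\Big).
\]
Integrate, noting that $h(s)^2\le s\int_0^sh'^2=o(s)$.
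\end{proof}

Put $v:=\e(\psi)$. Then $e^{2\sigma\psi}=1+2\sigma v$ and $e^{2\sigma\psi}\psi'=v'$, so
\begin{equation}\label{eq:affine}
I(h,\psi)=\int_0^S\big((1+2\sigma v)Q_h'-2\vt hh'v'\big)\d s=(1+2\sigma v(S))Q_h(S)-\int_0^SG_hv'\,\d s .
\end{equation}
In particular $I$ is affine in $v$. If $h$ is admissible, then $\int_0^SG_hv'\,\d s=\int(v(S)-v)\,\d\nu_h$. Therefore
\begin{equation}\label{eq:dual}
I(h,\psi)=Q_h(S)+\int\e(\psi)\,\d\nu_h
\end{equation}
whenever $\psi(S)=0$. Formula \eqref{eq:dual} also holds for every $\psi$ if $h$ is $C^1$, piecewise $C^2$ and $h(S)=0$, since then $\nu_h([0,S[)=2\sigma Q_h(S)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\psi=\phi(\gamma)-\phi(x)$, so that $\psi(S)=0$ and $\e(-\omega_-)\le\e(\psi)\le\e(\omega_+)$. For admissible $h\in\HH$, \eqref{eq:key} and \eqref{eq:dual} give
\[
\lambda(S)\le Q_h(S)+\e(\omega_+)\|\nu_h^+\|-\e(-\omega_-)\|\nu_h^-\| .
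\]
Hence $\lambda(S)\le\Lambda$.
\end{proof}

Note that this argument applies to any pair $(\lambda,\psi)$ as in Lemma~\ref{lem:key} with $\psi(S)=0$ and $-\omega_-\le\psi\le\omega_+$.

\section{Proofs of Theorem~\ref{thm:opt} and Proposition~\ref{prop:gap}}

\begin{lem}\label{lem:model}
Let $\psi$ and $\kappa$ be smooth on $[0,S]$ and constant near $0$. Let $\lambda$ satisfy \eqref{eq:Ric} with equality on $]0,S]$, with $\lambda=k\cot_\kappa$ near $0$. Then there is a smooth complete rotationally symmetric $(\R^n,g,\phi)$ such that, for $s\le S$ along each ray from the pole $p$, we have $\phi=\psi$, $e^{2a\phi}Lr_p=\lambda$ and $\Ric_{m,n}(L)(\partial_r,\partial_r)=k\kappa e^{-4a\phi}$.
\end{lem}

\begin{proof}
Define $r$ by $\d r=e^{2a\psi}\d s$, and put $\phi=\psi$. Define $j>0$ by $kj_r/j=e^{-2a\phi}\lambda+\phi_r$ and $j\sim r$ at $0$. The metric $g=\d r^2+j^2g_{\mathbb S^{n-1}}$ has constant curvature near $r=0$, so it is smooth there. We have $Lr_p=e^{-2a\phi}\lambda$, and the spheres are umbilic, so Lemma~\ref{lem:Ric} gives the curvature. Extend $j>0$ and $\phi$ smoothly to all $r$.
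\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $\VV_0$ be the space of smooth functions on $[0,S]$ that are constant near $0$ and vanish at $S$. Let $\VV$ be the convex set of $v\in\VV_0$ with $\e(-\omega_-)\le v\le\e(\omega_+)$. Write $I_v(h)$ for $I(h,\psi)$ when $v=\e(\psi)$.

The quadratic form $I_v$ has a positive leading coefficient, and its other terms are weakly continuous on $H^1$. So it is weakly lower semicontinuous, and it is coercive on $H^1_0$ as soon as it is positive definite there. In that case we call $v$ \emph{coercive}, and the sublevel sets of $I_v$ in $\HH$ are weakly compact. Coercivity is an open condition in $(v,\kappa)\in H^1\times C[0,S]$, and $\inf_\HH I_v$ is continuous where it holds. Note also that $I_v(|h|)=I_v(h)$.

\emph{Step 1: $\VV$ contains a coercive element $v_0$.} Let $(\lambda,\psi)$ come from the given manifold, with $\psi(S)=0$. For $h\in H_0^1$, \eqref{eq:key} shows that $I(h,\psi)>0$ unless $kh'=(\lambda+\vt\psi')h$. As $h(S)=0$, this equation forces $h=0$. So $\e(\psi)$ is coercive, and it can be approximated in $H^1$ by elements of $\VV$.

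\emph{Step 2: $\sup_{v\in\VV}I_v(h)\ge\Lambda$ for every $h\in\HH$.} We may assume that the supremum is finite. By \eqref{eq:affine}, $I_v(h)=Q_h(S)-\int G_hv'$. Since $\omega_\pm>0$, the set $\VV$ contains a ball of $\VV_0$ about $0$ in the uniform norm. So $v\mapsto-\int G_hv'$ is a bounded functional on $\VV_0$, which is dense in $C_0([0,S[)$. It is therefore given by a finite signed measure $\nu$ on $[0,S[$.

Now $\int v\,\d\nu=-\int\nu([0,s])v'(s)\,\d s$, and $v'$ can be any smooth function vanishing near $0$. Hence $h$ is admissible and $\nu_h=\nu$. By density, the supremum equals the expression in braces in \eqref{eq:Lambda}.

\emph{Step 3: some coercive $v\in\VV$ has $\inf_\HH I_v>c$.} This is the minimax argument of Fan \cite{Fan}. Take $c<c'<\Lambda$. By Step 2, the weakly closed sets $\{h\in\HH\mid I_v(h)\le c'\}$, $v\in\VV$, have empty intersection. One of them is compact, so finitely many of them, given by $v_0,\dots,v_N$, have empty intersection. Thus the open set
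\[
\mathscr C:=\{t\in\R^{N+1}\mid\text{there is }h\in\HH\text{ with }t_i>I_{v_i}(h)\text{ for all }i\}
\]
does not contain $(c',\dots,c')$.

The set $\mathscr C$ is convex. Indeed, for $h_0,h_1\in\HH$ and $\xi\in[0,1]$, the function $h_\xi=((1-\xi)h_0^2+\xi h_1^2)^{1/2}$ lies in $\HH$. Both $h_\xi^2$ and $h_\xi h_\xi'$ are affine in $\xi$, and $h_\xi'^2\le(1-\xi)h_0'^2+\xi h_1'^2$. Hence $I_v(h_\xi)\le(1-\xi)I_v(h_0)+\xi I_v(h_1)$ for every $v$.

Since $\mathscr C$ is also stable under increasing coordinates, a separating hyperplane gives a probability vector $(p_i)$ with $\sum p_iI_{v_i}\ge c'$ on $\HH$. That is, $v_*=\sum p_iv_i\in\VV$ has $\inf_\HH I_{v_*}\ge c'$. This forces $I_{v_*}\ge0$ on $H^1_0$, for otherwise $I_{v_*}(|h+tf|)\to-\infty$ as $t\to\infty$ for some $f\in H^1_0$. So $v=(1-\delta)v_*+\delta v_0$ has the required properties for small $\delta>0$.

\emph{Step 4: the example.} Replace $\kappa$ by a slightly larger smooth function, constant near $0$, so that Step 3 still holds. Write $v=\e(\psi)$, and let $h$ minimize $I_v$ subject to $h(0)=0$, $h(S)=1$. Then $h$ is smooth and
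\[
\big(e^{2\sigma\psi}(kh'-\vt\psi'h)\big)'=-e^{2\sigma\psi}(\vt\psi'h'+k\kappa h).
\]
If $h(s_0)=0$ with $0<s_0<S$, then $h{\bf 1}_{[0,s_0]}$ would be a non-zero element of $H^1_0$ on which $I_v$ vanishes. So $h>0$ on $]0,S]$. The function $\lambda:=kh'/h-\vt\psi'$ satisfies \eqref{eq:Ric2} with equality, and equals $k\cot_\kappa$ near $0$. By Lemma~\ref{lem:key}, $\lambda(S)=I_v(h)>c$. Lemma~\ref{lem:model} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Lemmas~\ref{lem:Ric} and \ref{lem:model} remain true with $\vt^2$ replaced by $-\beta:=\frac{m-1}{m-n}<0$. Increasing $\kappa$ on $[0,S]$, we may take it constant. Fix $\delta<S$ with $\cot_\kappa>0$ on $]0,\delta]$, and a smooth $\chi$ that vanishes near $0$ and equals $1$ on $[\delta,S]$. Put $\psi_i(s):=Bi^{-1}\chi(s)\sin(i(S-s))$. For $\rho=e^{2\eps\psi_i/k}\lambda$, equality in \eqref{eq:Ric} becomes
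\[
k\rho'=-e^{-2\eps\psi_i/k}\rho^2+e^{2\eps\psi_i/k}(\beta\psi_i'^2-k^2\kappa).
\]
As $i\to\infty$ the coefficients stay bounded and converge weakly. So the solutions of the associated first order linear system converge uniformly. The limit equation is $k\rho'=-\rho^2+\frac12\beta B^2\chi^2-k^2\kappa$. For large $B$, its solution equal to $k\cot_\kappa$ near $0$ exists on $]0,S]$, and $\rho(S)\to+\infty$ as $B\to\infty$. Since $\psi_i(S)=0$ and $\psi_i\to0$ uniformly, Lemma~\ref{lem:model} gives the examples.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}

The extremals are built from solutions of the system
\begin{equation}\label{eq:sys}
w'=-(1+q)w^2-(1-q)\kappa,\qquad y'=q(w^2-\kappa)-2(1-q)y(w+y).
\end{equation}

\begin{lem}\label{lem:ext}
Suppose that on an interval either \eqref{eq:sys} holds, or $y=0$ and $w'=-w^2-\kappa$. Define $h$, $\psi_0$, $\lambda_0$ by $h'/h=w$, $\vt\psi_0'=-ky$ and $\lambda_0=k(w+y)$.
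\begin{enumerate}
\item $(\lambda_0,\psi_0)$ satisfies \eqref{eq:Ric} with equality, and $h(\lambda_0+\vt\psi_0')=kh'$.
\item The density in \eqref{eq:nu} is $0$ in the first case and $2\eps h^2(w^2-\kappa)$ in the second.
\item In the first case, $Z:=qw-(1-q)y$ satisfies $Z'=-2(w+(1-q)y)Z$. If $\kappa$ is constant, $W:=\kappa+w^2+2wy$ satisfies the same linear equation.
\end{enumerate}
\end{lem}

\begin{proof}
Equality in \eqref{eq:Ric} reads $(w+y)'=-w^2-\kappa-2(1-q)y(w+y)$, which holds in both cases. The density in \eqref{eq:nu} is $2\vt h^2(w'+(1+q)w^2+(1-q)\kappa)$, which gives (ii). For (iii), \eqref{eq:sys} yields
\begin{align*}
Z'&=-2qw^2+2(1-q)^2y(w+y),\\
W'&=2(w+y)w'+2wy'=-2\kappa(w+(1-q)y)-2w^3-(6-2q)w^2y-4(1-q)wy^2,
\end{align*}
and both right sides factor as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $\tau$ be allowed. Let $h_\tau$ equal $\s_\kappa$ on $[0,\tau]$ and $\s_\kappa(\tau)Y^{1/(1+q)}$ on $[\tau,S]$, divided by its value at $S$. It is $C^1$, and $w=h_\tau'/h_\tau$ solves the first equation of \eqref{eq:sys} on $[\tau,S]$. By the computation in Lemma~\ref{lem:ext}(ii), $\nu:=\nu_{h_\tau}$ is non-negative and carried by $[0,\tau]$. Its mass is
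\[
\|\nu\|=2\eps(h_\tau h_\tau')(\tau)=\frac{2\eps}{1+q}Y'(\tau)Y(S)^{-\frac2{1+q}}.
\]
Also $\|\nu\|=G_{h_\tau}(S)=2\vt w(S)+2\sigma Q_{h_\tau}(S)$. For $q\ne1$ we have $\sigma=-\vt(1-q)/k\neq0$, and so
\[
Q_{h_\tau}(S)+\e(\omega_+)\|\nu\|=\frac{e^{2\sigma\omega_+}\|\nu\|-2\vt w(S)}{2\sigma}=\Lambda_\tau .
\]
The left side is continuous in $\eps$, which covers $q=1$. Hence $\Lambda\le\Lambda_\tau$.

(i) Let $\kappa\le0$. For $\tau\in\,]0,S]$, solve \eqref{eq:sys} with $w(\tau)=\cot_\kappa(\tau)>0$ and $y(\tau)=0$. As long as the solution exists, $y\ge0$ and $Z>0$.

We claim that it can cease to exist only if $\int y$ diverges. The function $w$ is bounded above. It is positive if $q\le1$, and $Z>0$ gives $w\ge-y$ if $q>1$. A blow-up of $w$ is a zero of $Y$, where $\int w=-\infty$. So $w$ is bounded if $\int y$ is. The second equation of \eqref{eq:sys} is then a linear equation for $y$ with integrable coefficient $-2(1-q)(w+y)$, so $y$ is bounded too. This proves the claim.

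Put $\omega(\tau):=\frac k\vt\int_\tau^Sy$, with $\omega(\tau):=+\infty$ if the solution does not exist on all of $[\tau,S]$. By the claim, $\omega$ is a continuous map from $]0,S]$ to $[0,+\infty]$, and $\omega(S)=0$.

As $\tau\to0$, the rescaled solution $(\tau w(\tau s),\tau y(\tau s))$ converges to the solution with $\kappa=0$, $w(1)=1$, $y(1)=0$. For the latter, $\int y$ diverges on the maximal interval. If that interval is bounded, this is the claim. Otherwise $w=1/(1+(1+q)(s-1))$, and the constancy of $W/Z$ gives $y(2qw+1-q)=qw(1-w)$, so that $y\ge qw(1-w)/(1+q)$. Hence $\omega(\tau)\to+\infty$ as $\tau\to0$, and some allowed $\tau$ has $\omega(\tau)=\omega_+$.

For this $\tau$, set $w=\cot_\kappa$ and $y=0$ on $]0,\tau]$, and take $\lambda_0,\psi_0$ as in Lemma~\ref{lem:ext} with $\psi_0(S)=0$. Then $\psi_0$ is $C^1$, takes values in $[0,\omega_+]$, and equals $\omega_+$ on $[0,\tau]$. The proof of Theorem~\ref{thm:main} gives $\lambda_0(S)\le\Lambda$. On the other hand, \eqref{eq:key} and \eqref{eq:dual} give $\lambda_0(S)=I(h_\tau,\psi_0)=\Lambda_\tau$. Thus $\Lambda=\Lambda_\tau$.

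(ii) As $\tau\to0$, a comparison of the initial data at $\tau$ shows that $\tau Y=(1+q)\s_{\kappa_*}+O(\tau)$ in $C^1[\tau,S]$. Since $S<\delta_{\kappa_*}$, all small $\tau$ are allowed, and
\[
\frac{1-q^2}{k}\Lambda_\tau=\cot_{\kappa_*}(S)+O(\tau)-(c_0+o(1))\,\tau^{\frac{1-q}{1+q}}
\]
with some $c_0>0$. The exponent is less than $1$, so the right side is smaller than $\cot_{\kappa_*}(S)$ for small $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KL}]
We have $S<\delta_{\kappa_*}$. Otherwise Theorems~\ref{thm:main} and \ref{thm:explicit}(ii) would give $Lr_p\to-\infty$ along $\gamma$ as $s\uparrow\delta_{\kappa_*}$. So Theorem~\ref{thm:explicit}(ii) applies. For $\kappa\equiv0$ put $t=1/Y(S)$. Then $Y'$ is constant and $SY'/Y(S)=1+qt$, so \eqref{eq:Ltau} gives the formula.
\end{proof}

\section{Proof of Theorem~\ref{thm:Myers}}

By scaling we may assume $\kappa=1$. Write $D=D(t)$.

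\emph{The extremal.} On $]0,\arctan t]$ put $w=\cot s$ and $y=0$, so that $w$ ends at $1/t$. Then follow \eqref{eq:sys}, in which $w'=-\Pi(w)$, until $w=t$. By Lemma~\ref{lem:ext}(iii), $W/Z$ is constant on this arc, which means that
\[
y=\frac{q(1/t-w)(w-t)}{2qw+(1-q)(t+1/t)} .
\]
The denominator is at least $\Pi(t)/t>0$ for $w\ge t$. So the solution does reach $w=t$, with $y\ge0$ on the arc and $y=0$ at its end. Finally put $y=0$ and follow $w'=-w^2-1$ until $w=0$. The three arcs have total length $D/2$.

On the middle arc $Z$ goes from $q/t$ to $qt$, so
\[
-\log t^2=2\int w\,\d s+2(1-q)\int y\,\d s,\qquad 2\int w\,\d s=\frac1{1+q}\log\frac{\Pi(1/t)}{\Pi(t)} .
\]
Thus $\int y\,\d s=A(t)$ for $q\ne1$. For $q=1$ the same follows by integrating $y\,\d w/\Pi(w)$ directly.

Define $h,\psi_0,\lambda_0$ as in Lemma~\ref{lem:ext}, with $h=\sin s$ and $\psi_0=0$ on the first arc. Then $\psi_0$ decreases to $-kA(t)/\vt=-\Omega$. Extend $h$ and $\psi_0$ to $[0,D]$ by reflection in $D/2$. They are $C^1$, $h$ is piecewise $C^2$, $h(D)=0$ and $h'(D)=-1$. Since $\lambda_0(D/2)=0$, Lemma~\ref{lem:key} and symmetry give $I(h,\psi_0)=0$ on $[0,D]$.

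By Lemma~\ref{lem:ext}(ii), $\nu_h^+$ is carried by $\{\psi_0=0\}$ and $\nu_h^-$ by $\{\psi_0=-\Omega\}$. Hence \eqref{eq:dual} shows that
\begin{equation}\label{eq:saddle}
I(h,\psi)\le I(h,\psi_0)=0\qquad\text{whenever }-\Omega\le\psi\le0 .
\end{equation}

\emph{The bound.} Suppose that a minimal geodesic from $p$ has $s$-length greater than $D$. Then $\lambda$ is $C^1$ on $]0,D]$. Apply \eqref{eq:key} and \eqref{eq:saddle} with $\psi=\phi(\gamma)-\sup\phi$. We get $h(\lambda+\vt\psi')=kh'$ on $]0,D]$, which is false at $s=D$.

\emph{Sharpness.} The function $\psi_0$ is constant near $0$ and near $D/2$. Mollifying it on the first half gives a smooth $\psi$ with the same properties and the same range, close to $\psi_0$ in $C^1$. Continue $\psi$ as a constant beyond $D/2$. The corresponding solution $\lambda$ of the equation in \eqref{eq:Ric} vanishes at some $S'$ close to $D/2$. In the model of Lemma~\ref{lem:model}, near $s=S'$ the potential is constant and $j$ is a cosine with its maximum there. Doubling across this sphere gives a smooth example on $\mathbb S^n$ in which the second pole has $s_p=2S'$.

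Let $n\ge3$. The non-radial eigenvalue of $\Ric_{m,n}(L)$ is
\[
-\frac{j_{rr}}j+(n-2)\frac{1-j_r^2}{j^2}+\frac{\phi_rj_r}{j}.
\]
Replacing $j$ by $\delta j$ does not change the radial eigenvalue. For small $\delta$, it makes the non-radial one as large as we wish outside the two polar caps on which $\phi$ is constant. On a cap, $\delta j=\delta b^{-1}\sin br$ with $b=e^{-2a\phi}$, and it remains to round off the conical tip.

To do so, use on the cap the solution of $j_{rr}+Kj=0$, $j(0)=0$, $j_r(0)=1$. Here $K\ge b^2$ is smooth, constant near $0$, and equal to $b^2$ outside a short interval $[0,\eta]$, on which it makes $j_r$ fall to a small positive value. Beyond $\eta$ this solution is $\delta b^{-1}\sin b(r+r_0)$, where $\delta$ and $r_0$ are as small as we wish if $\eta\ll j_r(\eta)\ll1$. Since $j_r^2+b^2j^2$ is non-increasing on the cap, all sectional curvatures there are at least $b^2$. Lengths have changed arbitrarily little. \qed

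\section{Proof of Theorem~\ref{thm:prob}}

Below, $C$ and $N$ denote constants depending only on $n$ and $m$. For non-decreasing $F$, the integral condition is equivalent to $\sum_i4^i/F(2^i)=\infty$. This is preserved when $F$ is replaced by $\max\{F,r^2\}$, so we assume $F(r)\ge r^2$. Let $J$ be the density of $\mu$ in geodesic polar coordinates, so that $(\log J)_r$ is $L$ applied to the distance from the centre.

\begin{lem}[Volume Element Comparison]\label{lem:J}
Along any minimal geodesic of length $r$ contained in $B_R(p)$, with polar coordinates at its initial point,
\[
J(r)/J(t)\le e^{CF(R)}(r/t)^{N-1}\qquad(0<t\le r).
\]
\end{lem}

\begin{proof}
Write $\Omega=\Omega(R)$ and $u=(\log J)_r$, and note that $r\le2R$.

In case (i), take $\eps=1$ and $K={\sf K}(R)+R^{-2}$. By \eqref{eq:simple}, $u(r_0)\le Ce^{C\Omega}(1/r_0+\sqrt K)$ for every $r_0$. On an interval $[r_0,r_1]$ of length at most $\vt/(2\sqrt K)$, put $b(\xi)=2K(r_1-\xi)$ and $U=u+b$. Since $2b\phi'-\vt^2\phi'^2\le b^2/\vt^2\le K$, inequality \eqref{eq:Ric} gives
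\[
kU'\le-U^2-2U(\phi'-b).
\]
So $z:=\exp(\frac1k\int_{r_0}U)$ satisfies $\big(e^{2(\phi-\int b)/k}z'\big)'\le0$. As $\int b\le1$, we obtain
\[
\int_{r_0}^{r_1}u\le k\log z(r_1)\le k\log\big(1+Ce^{C\Omega}(r_1-r_0)U(r_0)^+\big)\le k\log\frac{r_1}{r_0}+C(1+\Omega).
\]
Now divide $[t,r]$ into at most $C(1+R\sqrt{{\sf K}(R)})$ such intervals and sum.

In case (ii), \eqref{eq:KLhyp} holds along the geodesic with the constant $\kappa_*=-{\sf K}(R)e^{4\underline\phi(R)/(n-m)}/(n-m)$. Integrating \eqref{eq:KL}, as in \cite{KL}, gives
\[
\frac{J(r)}{J(t)}\le\Big(\frac{\s_{\kappa_*}(s(r))}{\s_{\kappa_*}(s(t))}\Big)^{n-m}\le\Big(\frac{s(r)}{s(t)}\,e^{\sqrt{|\kappa_*|}\,s(r)}\Big)^{n-m}.
\]
Here $s(r)/s(t)\le e^{2\Omega/(n-m)}r/t$ and $\sqrt{|\kappa_*|}\,s(r)\le r\sqrt{{\sf K}(R)}$.
\end{proof}

We use the following mean value inequality \cite[Theorem~15.1]{Gri}. Suppose that the first Dirichlet eigenvalue satisfies $\lambda_1(U)\ge\alpha\,\mu(U)^{-2/N}$ for all open $U\subset B_1(x)$. Then for $T\le1$, every non-negative solution of $\partial_tu=Lu$ on $]0,T]\times B_1(x)$ satisfies
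\begin{equation}\label{eq:MV}
u(T,x)^2\le C(N)\,\alpha^{-N/2}\,T^{-1-N/2}\int_0^T\!\!\int_{B_1(x)}u^2\,\d\mu\,\d t .
\end{equation}

\begin{lem}\label{lem:exit}
There is $c=c(n,m)>0$ with the following property. If $R\ge8$, $r_p(x)=2R$, and $\zeta$ is the exit time from $B_R(x)$, then
\[
\P_x\big(\zeta\le cR^2/F(10R)\big)\le e^{-F(10R)} .
\]
\end{lem}

\begin{proof}
The proof combines the segment inequality of Cheeger and Colding \cite{CC} with the method of \cite{Gri}, keeping track of constants; compare \cite{MW} for $m=+\infty$. We use only the conclusion of Lemma~\ref{lem:J}, which survives a change of $\phi$ by a function bounded by $1$. By Girsanov's formula the law of $\zeta$ is stable under $C^1$ approximation of $\phi$. So we may assume that $\phi$ is smooth.

Write $F=F(10R)$ and $V(y,t)=\mu(B_t(y))$, and let $A\lesssim B$ mean $A\le e^{CF}B$. Lemma~\ref{lem:J} gives
\begin{equation}\label{eq:doub}
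V(y,r)\lesssim(r/t)^NV(y,t)\qquad(y\in B_R(x),\ 0<t\le r\le2R).
\end{equation}
We first show that for $f\in C_c^\infty(B_1(x))$ and $t\le4$,
\begin{equation}\label{eq:PP}
\int_{B_1(x)}\frac1{V(y,t)}\int_{B_t(y)}|f(y)-f(z)|^2\,\d\mu(z)\,\d\mu(y)\lesssim t^2\int|\nabla f|^2\d\mu .
\end{equation}
We have $|f(y)-f(z)|^2\le t^2\int_0^1|\nabla f|^2(\gamma_{yz}(\xi))\,\d\xi$, where $\gamma_{yz}:[0,1]\to M$ is the minimal geodesic. For $\xi\ge\frac12$, the map $z\mapsto\gamma_{yz}(\xi)$ is injective off $\Cut(y)$ and sends $B_t(y)$ into itself. Its $\mu$-Jacobian is $\xi J(\xi r)/J(r)\gtrsim1$. For $\xi\le\frac12$ we exchange $y$ and $z$. By \eqref{eq:doub}, $V(\cdot,t)$ is comparable at points less than $t$ apart, so Fubini's theorem gives \eqref{eq:PP}.

If $f$ is supported in $U\subset B_1(x)$, the left side of \eqref{eq:PP} is at least
\[
\int f(y)^2\,\frac{\mu(B_t(y)\setminus U)}{V(y,t)}\,\d\mu(y).
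\]
For $t=4$, the set $B_t(y)\setminus U$ contains a unit ball centred at distance $2$ from $x$. With \eqref{eq:doub} this gives $\lambda_1(U)\gtrsim1$. Next, $V(y,t)\ge e^{-C_1F}t^NV(x,1)$ for $y\in B_1(x)$ and $t\le1$. Put $t=(2e^{C_1F}\mu(U)/V(x,1))^{1/N}$. If $t\le1$, at least half of $B_t(y)$ lies outside $U$, so $\lambda_1(U)\gtrsim t^{-2}$. If $t>1$, the same follows from $\lambda_1(U)\gtrsim1$. Hence \eqref{eq:MV} holds with $\alpha\gtrsim V(x,1)^{2/N}$.

The function $u(t,y)=\P_y(\zeta\le t)$ solves the heat equation in $B_R(x)$, lies in $[0,1]$, and tends to $0$ as $t\to0$. Let $\eta$ be a cut-off with compact support in $B_R(x)$, equal to $1$ on $B_{R/2}(x)$, with $|\nabla\eta|\le1$. For $\chi=\eta e^{-\beta d(x,\cdot)}$,
\[
\frac{\d}{\d t}\int u^2\chi^2\d\mu\le2\int u^2|\nabla\chi|^2\d\mu\le4\beta^2\int u^2\chi^2\d\mu+4V(x,R)e^{-\beta R}.
\]
Take $\beta=R/(8T)$. Since $R\ge8$, for $t\le T$ we get
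\[
\int_{B_1(x)}u(t)^2\d\mu\le4TV(x,R)e^{2\beta+4\beta^2T-\beta R}\le4TV(x,R)e^{-R^2/(32T)} .
\]
Now let $T=cR^2/F$ with $c\le1$, so that $T\le1$. Powers of $R$ and $F$ are $\lesssim1$. So \eqref{eq:MV} and \eqref{eq:doub} give $u(T,x)^2\le c^{-N/2}e^{CF-F/(32c)}$, which is at most $e^{-2F}$ for small $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
We chain the exit times as in \cite{Az,Hsu}. For $i\ge3$ put $T_i=c\,4^i/F(10\cdot2^i)$, so that $\sum T_i=\infty$. Let $\Sigma_i=\{r_p=2^{i+1}\}$. By Lemma~\ref{lem:exit}, the process started on $\Sigma_i$ reaches $\Sigma_{i-1}\cup\Sigma_{i+1}$ within time $T_i$ with probability at most $e^{-4^i}$.

An exploding path passes from $\Sigma_i$ to $\Sigma_{i+1}$ for all large $i$. By the strong Markov property and the Borel--Cantelli lemma, almost surely all but finitely many of these passages take longer than $T_i$. So there is no explosion.

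Fix $R_0,t,\delta>0$. Choose $i_0\ge3$ with $2^{i_0}>R_0$ and $\sum_{i\ge i_0}e^{-4^i}<\delta$. Then choose $i_1$ with $\sum_{i=i_0}^{i_1}T_i>t$. To reach $B_{R_0}(p)$ from a point $x$ with $r_p(x)>2^{i_1+1}$, the process must pass from $\Sigma_i$ to $\Sigma_{i-1}$ for each $i_0\le i\le i_1$. It therefore arrives by time $t$ with probability less than $\delta$. Thus $P_tf$ vanishes at infinity for every compactly supported continuous $f$. It is continuous by parabolic regularity, and the Feller property follows.
\end{proof}

\end{document}
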